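\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ide}{id}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Deformations and universal deformation formulas]{All deformations of an affine algebra finite over its center come from universal deformation formulas}
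\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated algebra over an arbitrary field, which is a finite module over its center. We prove that each formal deformation of $A$ is equivalent to one produced by a universal deformation formula. A single bialgebra acting on $A$ is enough, and its formulas, up to gauge equivalence, classify the deformations of $A$. For a crossed product $S(V)\#_f G$ with $G$ finite we obtain the same result with a Hopf algebra, in every characteristic. We also prove that each differential star product on a manifold is a Drinfeld twist of the pointwise product by a connected Hopf algebra. Two examples show that finiteness over the center cannot be dropped, and that Hopf algebras do not suffice in general.
\end{abstract}

\maketitle

\section*{Introduction}

Giaquinto and Zhang showed in~\cite{GZ} that a twist $F\in (H\ot H)[[t]]$ of a bialgebra $H$ turns the product $\mu$ of any $H$-module algebra into a formal deformation $\mu\circ F$. Such an $F$ is called a universal deformation formula (UDF). The first instances, due to Gerstenhaber~\cite{Ge} and Drinfeld~\cite{Dr}, are based on enveloping algebras. Formulas based on non cocommutative Hopf algebras appear in~\cite{CM}, \cite{CGW} and~\cite{W}. The last two papers use automorphisms and skew derivations to deform certain crossed products $S(V)\#_f G$ of a polynomial algebra with a group. Guccione, Guccione and Valqui~\cite{GGV} enlarged this family by allowing braided actions and arbitrary fields. See~\cite{Gi} for a survey and~\cite{EHW} for recent work on convergence.

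These works start from a Hopf algebra and find deformations that it produces. The converse problem is to decide which deformations of a given algebra are produced by some UDF. Enveloping algebras are not enough: their twists cannot quantize a symplectic structure on the sphere or on a closed surface of genus greater than one~\cite{BEWW} (see also~\cite{DW}). Star products are twists of a Hopf \emph{algebroid}~\cite{X}, and Hochschild cochains give rise to a \emph{differential graded} bialgebra~\cite{GJ}, but neither fact provides a UDF. The closest precedents that we know for ordinary bialgebras concern coactions with finite dimensional pieces. These are Tambara's study of the coendomorphism bialgebra of a finite dimensional algebra~\cite{Ta}, and the results of~\cite{RV} and~\cite{HN} relating graded Koszul regular algebras through Manin's quantum groups.

In this paper we solve the converse problem for every finitely generated algebra $A$ that is a finite module over its center. We prove that all the formal deformations of $A$ are given, up to equivalence, by UDF's based on Sweedler's measuring bialgebra of $A$, and that two such UDF's give equivalent deformations only when they are gauge equivalent (Theorem~\ref{main}). There is no condition on the field or on the singularities of $A$. For $S(V)\#_f G$, with $G$ any finite group, the same holds with a Hopf algebra (Theorem~\ref{crossed}). This covers symplectic reflection algebras, graded Hecke algebras and all modular deformations. We also prove that every differential star product on a manifold is \emph{equal} to $\mu\circ F$, for a UDF based on a connected Hopf algebra (Theorem~\ref{star}). So Kontsevich's quantization of an arbitrary Poisson manifold~\cite{K} is a Drinfeld twist, and the obstructions of~\cite{BEWW} disappear when cocommutativity is not required. Our Hopf algebras are large, and our formulas are obtained by recursion and not in closed form.

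The paper is organized as follows. Section~1 describes the comodules of the measuring bialgebra as $A$-bimodules that are free of finite rank on one side. In Section~2 we compare the cobar complex of a bialgebra with the Hochschild complex of $A$, and we reduce the problem to killing Hochschild classes by enlarging such bimodules. This step is modelled on Serre's treatment of good groups~\cite[I.2.6]{Se}, combined with the usual obstruction theory. In Section~3 we construct the required bimodules for algebras finite over their center. The main point is Lemma~\ref{free}, which makes any Cohen--Macaulay hypothesis unnecessary. In Section~4 we treat crossed products and star products, where an antipode can be obtained. Finally, in Section~5 we exhibit a three dimensional algebra none of whose nontrivial deformations comes from a Hopf algebra, and a finitely presented group algebra with a deformation that comes from no bialgebra.

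\section{Preliminaries}

We fix the terminology on deformations, following~\cite{GZ}, and we collect some elementary facts about measurings. Throughout, $k$ is a field, $\ot=\ot_k$, and $A$ is an associative unital $k$-algebra with product $\mu$ and enveloping algebra $A^e$. We use Sweedler's notation without the summation sign. Unless otherwise stated, a \emph{comodule} is a finite dimensional right comodule.

\subsection{Deformations and universal deformation formulas}

A \emph{formal deformation} of $A$ is an associative $k[[t]]$-bilinear product on $A[[t]]$ of the form $a*b=ab+\sum_{n\ge1}\mu_n(a,b)t^n$. An \emph{equivalence} between two of them is an algebra isomorphism of the form $\ide+\sum_{n\ge1}T_nt^n$, with $T_n\in\End_k(A)$.

\begin{definition}
A \emph{UDF} based on a bialgebra $H$ is a series $F=1\ot1+\sum_{n\ge1}F_nt^n$, with $F_n\in H\ot H$, such that $(\epsilon\ot\ide)(F)=(\ide\ot\epsilon)(F)=1$ and
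\begin{equation}\label{twist}
(\Delta\ot\ide)(F)\,(F\ot1)=(\ide\ot\Delta)(F)\,(1\ot F).
\end{equation}
Given $u\in1+tH[[t]]$ with $\epsilon(u)=1$, the series $F^u:=\Delta(u)F(u^{-1}\ot u^{-1})$ is also a UDF. We say that it is \emph{gauge equivalent} to $F$.
\end{definition}

If $A$ is an $H$-module algebra, then $\mu\circ F$ is a formal deformation of $A$, denoted by $A_F$. The action of $u$ is an equivalence $A_F\to A_{F^u}$.

\subsection{The measuring bialgebra}

A coalgebra $C$ \emph{measures} $A$ if a linear map $C\to\End_k(A)$ is given, such that $c\cdot(ab)=(c_1\cdot a)(c_2\cdot b)$ and $c\cdot1=\epsilon(c)1$. By~\cite[Chapter~VII]{Sw} there is a coalgebra $P=P(A)$ measuring $A$, such that each measuring is induced by a unique coalgebra map $C\to P$. Moreover $P$ is a bialgebra, $A$ is a $P$-module algebra, and $C\to P$ is a bialgebra map whenever $C$ is a bialgebra and $A$ is a $C$-module algebra.

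Let $W$ be a $P$-comodule with basis $e_1,\dots,e_n$ and coaction $e_j\mapsto\sum_ie_i\ot c_{ij}$. Then $\rho_W(a):=(c_{ij}\cdot a)$ defines an algebra map $A\to M_n(A)$. We attach two $A$-bimodules to $W$:
\begin{itemize}
\item[-] The space $M_W=W\ot A$ of columns, with $A$ acting through $\rho_W$ on the left and by scalars on the right. Thus $a(w\ot b)=w_0\ot(w_1\cdot a)b$.
\item[-] The space $Q_W$ of rows, with $A$ acting by scalars on the left and through $\rho_W$ on the right.
\end{itemize}
The first construction is covariant in $W$ and the second one is contravariant. For the trivial comodule, $M_k=Q_k=A$. We write $\Hom_A$ for left $A$-linear maps.

\begin{lemma}\label{dict}
Comodules and bimodules are related as follows:
\begin{enumerate}
\item Each algebra map $A\to M_n(A)$ is $\rho_W$ for a unique comodule structure $W$ on $k^n$. In particular, each bimodule that is free of finite rank on the right is isomorphic to some $M_W$.
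\item A subspace $W'\subseteq W$ is a subcomodule if and only if $W'\ot A$ is a subbimodule of $M_W$. A vector $w$ is coinvariant if and only if $w\ot1$ commutes with $A$.
\item A bimodule with a finite filtration whose successive quotients are $M_{W_1},\dots,M_{W_r}$ is isomorphic, with its filtration, to $M_W$, for a comodule $W$ filtered with successive quotients $W_1,\dots,W_r$. The same holds for the bimodules $Q_W$, with the order reversed.
\item $\Hom_A(Q_U,M_W)\cong M_U\ot_AM_W\cong M_{W\ot U}$, naturally in $U$ and $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
An algebra map $A\to M_n(A)$ is a measuring by the coalgebra $M_n(k)^*$, and a coalgebra map $M_n(k)^*\to P$ is a comodule structure on $k^n$. This gives~(1). If $\rho_W$ is block triangular, the measuring factors through the dual of the algebra of block triangular matrices. By uniqueness, $(c_{ij})$ is then block triangular, and its diagonal blocks correspond to those of $\rho_W$. This gives~(2). It also gives~(3), after lifting bases of the successive quotients. For~(4), the product of rows by columns identifies $M_U$ with $\Hom_A(Q_U,A)$, and in $M_U\ot_AM_W$ we have $a(u\ot w\ot1)=u_0\ot w_0\ot(w_1u_1)\cdot a$.
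\end{proof}

Given a subbialgebra $K\subseteq P$, we let $\wh K$ denote the span of the coefficients $c_{ij}$ of all the $P$-comodules that have a filtration whose successive quotients are $K$-comodules. Clearly $\wh P=P$.

\begin{lemma}\label{sat}
The space $\wh K$ is a subbialgebra of $P$, its comodules are exactly the ones just described, and its coradical lies in $K$. If $K$ is a Hopf algebra with bijective antipode, then so is $\wh K$.
\end{lemma}

\begin{proof}
The class of comodules in question is closed under direct sums, subquotients and tensor products. Hence $\wh K$ is a subbialgebra. Each $\wh K$-comodule is a subquotient of a direct sum of members of the class, and so belongs to it. In particular the simple ones are $K$-comodules. By Takeuchi's lemma~\cite[Lemma~5.2.10]{Mo}, a map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is. Applying this to the identity maps of $\wh K$ and $\wh K^{\mathrm{cop}}$ proves the last assertion.
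\end{proof}

\section{Complete actions and deformations}

In this section we give a cohomological condition on an action of $H$ on $A$ under which all the deformations of $A$ come from $H$, and a criterion to verify it.

\subsection{The comparison map}

Let $A$ be an $H$-module algebra. Each $H$-comodule $W$ is a $P$-comodule, and so $M_W$ is defined. The cobar complex of $W$ is $D^n(W):=W\ot H^{\ot n}$, with differential
$$
d(w\ot\mathbf h):=w_0\ot w_1\ot\mathbf h+\sum_{i=1}^n(-1)^iw\ot\Delta_i(\mathbf h)+(-1)^{n+1}w\ot\mathbf h\ot1,
$$
where $\Delta_i$ applies $\Delta$ to the $i$-th factor. Let $\partial$ be the Hochschild differential. The formula
$$
\Phi(w\ot h^1\ot\cdots\ot h^n)(a_1,\dots,a_n):=w\ot(h^1\cdot a_1)\cdots(h^n\cdot a_n)
$$
defines a map of complexes from $D(W)$ to the Hochschild complex of $A$ with coefficients in $M_W$.

\begin{definition}
A \emph{system of cochains} is a family $\cE$ of subspaces $\cE^n\subseteq\Hom_k(A^{\ot n},A)$, with $\cE^0=k$ and $\Phi(H^{\ot n})\subseteq\cE^n$, such that $E(W):=W\ot\cE$ is stable under $\partial$ for every $H$-comodule $W$. The action is \emph{$\cE$-complete} if $\Phi\colon D(k)\to\cE$ is a quasi-isomorphism. It is \emph{complete} if this holds for the \emph{full} system, in which $\cE^n=\Hom_k(A^{\ot n},A)$ for all $n\ge1$.
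\end{definition}

For the full system, $\Ho^n(E(W))=\HH^n(A,M_W)$ when $n\ge2$. So completeness means that the primitive elements of $H$ map bijectively onto the derivations of $A$, and that $\Phi$ induces isomorphisms $\Ho^n(D(k))\cong\HH^n(A)$ for $n\ge2$.

\begin{proposition}\label{crit}
Let $K\subseteq P$ be a subbialgebra, $H=\wh K$, and $\cE$ a system of cochains. Assume that, for each $H$-comodule $W$ and each $n\ge2$, every class in $\Ho^n(E(W))$ vanishes in $\Ho^n(E(W'))$ for some $H$-comodule $W'\supseteq W$. Then the action of $H$ is $\cE$-complete.
\end{proposition}

\begin{proof}
The hypothesis holds also for $n=1$. In fact, given a cocycle $c\colon A\to M_W$, make $M_W\oplus eA$ a bimodule by $ae:=ea+c(a)$. By Lemmas~\ref{dict} and~\ref{sat} this is $M_{W'}$ for an $H$-comodule $W'=W\oplus ke$, and $c=\partial e$.

The complex $D$ has the same property for all $n\ge1$. To see this, embed $W$ in the cofree comodule $W\ot H$, whose cobar complex is exact in positive degrees. A cocycle of $D(W)$ bounds there, and hence it bounds in a finite dimensional subcomodule containing $W$.

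We prove by induction on $n$ that $\Phi$ is bijective on $\Ho^n$ for all $W$. For $n=0$ this is Lemma~\ref{dict}(2). Let $n\ge1$. Both $D$ and $E$ are exact functors, and $\Phi$ commutes with the connecting maps $\delta$. A class $\xi\in\Ho^n(E(W))$ vanishes in some $W'$, so that $\xi=\delta\eta$ with $\eta\in\Ho^{n-1}(E(W'/W))$. Since $\eta$ is in the image of $\Phi$, so is $\xi$. Now let $x\in\Ho^n(D(W))$ satisfy $\Phi x=0$, and write in the same way $x=\delta y$ with $y\in\Ho^{n-1}(D(W'/W))$. Then $\Phi y$ comes from $\Ho^{n-1}(E(W'))$. By the inductive hypothesis $y$ comes from $\Ho^{n-1}(D(W'))$, and so $x=0$.
\end{proof}

\subsection{From cohomology to formulas}

\begin{theorem}\label{lift}
Let $A$ be an $H$-module algebra.
\begin{enumerate}
\item If the action is complete, then $F\mapsto A_F$ induces a bijection from gauge equivalence classes of UDF's based on $H$ to equivalence classes of formal deformations of $A$.
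\item Assume that the action is $\cE$-complete, and that each $\gamma\in\cE^1$ with $\gamma(1)\in k$ belongs to $\Phi(H)$. Then each formal deformation with unit $1$ and with all $\mu_n\in\cE^2$ is equal to $A_F$ for some UDF $F$ based on $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $*$ be a deformation with all $\mu_n\in\cE^2$, where $\cE$ is the full system in case~(1). Suppose that $F=\sum_{i<n}F_it^i$ satisfies~\eqref{twist} modulo $t^n$, and that $\mu_i=\Phi(F_i)$ for $i<n$. Let $O\in H^{\ot3}$ be the coefficient of $t^n$ in the left side of~\eqref{twist} minus the right side.

The five bracketings of four letters give five elements of $H^{\ot4}[[t]]$ built from $F$. Comparing $((12)3)4$ with $1(2(34))$ along the two sides of the pentagon, modulo $t^{n+1}$, we obtain
$$
\Delta_1(O)+\Delta_3(O)=O\ot1+\Delta_2(O)+1\ot O.
$$
That is, $dO=0$. On the other hand, $\Phi(O)$ is the coefficient of $t^n$ in the associator of $\mu\circ F$. Since $*$ is associative, $\Phi(O)=\partial\mu_n$. Injectivity on $\Ho^3$ gives $X\in H\ot H$ with $O=dX$. Then $\mu_n-\Phi(X)$ is a cocycle, and surjectivity on $\Ho^2$ allows us to write it as $\Phi(Y)+\partial\gamma$, with $dY=0$ and $\gamma\in\cE^1$. Put $F_n:=X+Y$. Adding $F_nt^n$ to $F$ changes $O$ by $-dF_n$. Hence $F+F_nt^n$ satisfies~\eqref{twist} modulo $t^{n+1}$, and
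$$
\mu_n=\Phi(F_n)+\partial\gamma .
$$
In case~(1) we transport $*$ along $\ide+\gamma t^n$, which replaces $\mu_n$ by $\mu_n-\partial\gamma$ and does not change the lower terms. In case~(2) we have $\gamma(1)=\partial\gamma(1,1)\in k$. So $\gamma=\Phi(h)$ for some $h$, and we replace $F_n$ by $F_n+dh$.

In the limit we get a solution $F$ of~\eqref{twist} such that $\mu\circ F$ is equivalent to $*$ in case~(1), and equal to $*$ in case~(2). Applying $\ide\ot\epsilon\ot\ide$ to~\eqref{twist} shows that $(\epsilon\ot\ide)(F)=(\ide\ot\epsilon)(F)$ is a scalar $c\in1+tk[[t]]$. So $c^{-1}F$ is a UDF, and multiplication by $c$ is an equivalence from $\mu\circ F$ to $A_{c^{-1}F}$. In case~(2), $c=1*1=1$.

It remains to prove the injectivity in~(1). Let $T\colon A_F\to A_{F'}$ be an equivalence, and suppose that $F\equiv F'$ and $T\equiv\ide$ modulo $t^n$. Then $F_n-F'_n$ is a cocycle and $\Phi(F_n-F'_n)=\partial T_n$. Injectivity on $\Ho^2$ gives $h\in H$ with $F_n-F'_n=dh$. The map $T_n-\Phi(h)$ is a derivation. Adding a primitive element to $h$, we can assume that it is zero. Note that $\epsilon(h)=(\epsilon\ot\epsilon)(dh)=0$. For $u=1+ht^n$ we now have $F^u\equiv F'$ and $Tu^{-1}\equiv\ide$ modulo $t^{n+1}$. The product of the successive elements $u$ converges, and it carries $F$ to $F'$.
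\end{proof}

\section{Algebras finite over their center}

This section is devoted to our main result.

\begin{theorem}\label{main}
Let $A$ be a finitely generated algebra that is a finite module over its center. Then the action of $P(A)$ on $A$ is complete. Consequently, each formal deformation of $A$ is equivalent to $A_F$ for a UDF $F$ based on $P(A)$, which is unique up to gauge equivalence.
\end{theorem}

The proof rests on two lemmas. In the first one, the quotient of $N\ot T$ by an arbitrary ideal need not be flat over $T$. We obtain flatness by taking equations that are also divisible by suitable constant polynomials. The idea was suggested by the standard systems of parameters of local algebra~\cite{Cu}.

\begin{lemma}\label{free}
Let $R=k[x_1,\dots,x_m]$, let $T$ be a commutative noetherian $k$-algebra, and let $N$ be a finitely generated $R$-module. Call an ideal $J\subseteq R\ot T$ \emph{cofinite} if $(R\ot T)/J$ is a finite $T$-module. Then each cofinite ideal $J$ contains a cofinite ideal $J'$ such that $(N\ot T)/J'(N\ot T)$ is a free $T$-module of finite rank.
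\end{lemma}

\begin{proof}
We write $(-)_T$ for $-\ot T$ and use induction on $m$. For $m=0$ take $J'=0$. Let $m>0$. Since $N$ becomes free over the field of fractions of $R$, by clearing denominators and killing torsion we find a free $R$-module $L$ of finite rank, $R$-linear maps $\beta\colon L\to N$ and $\alpha\colon N\to L$, and $0\ne g\in R$, such that
$$
\alpha\beta=g\ide_L\quad\text{and}\quad\beta\alpha=g\ide_N .
$$
After a change of variables as in Noether normalization, and a rescaling, we can assume that $g$ is monic in $x=x_m$ over $R'=k[x_1,\dots,x_{m-1}]$. The modules $N/\beta L$ and $L/\alpha N$ are killed by $g$, so they are finitely generated over $R'$. Since $J$ is cofinite, it contains a monic polynomial $h\in T[x]$.

Division with remainder shows that multiplication by $g$ on $L$ has an $R'$-linear left inverse. Hence so has $\beta$, and $N\cong(N/\beta L)\oplus\beta L$ as $R'$-modules. Since $ghN_T=\beta(h\alpha N_T)$, we get
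$$
N_T/ghN_T\cong(N/\beta L)_T\oplus L_T/h\alpha N_T
$$
as $R'_T$-modules. Division by $h$ gives $L_T=hL_T\oplus L'$, with $L'$ free of finite rank over $R'_T$, and multiplication by $h$ is injective on $L_T$. Therefore
$$
N_T/ghN_T\cong(N/\beta L)_T\oplus(L/\alpha N)_T\oplus L'.
$$
The right side is $N'_T$ for a finitely generated $R'$-module $N'$. Apply the inductive hypothesis to $N'$ and to the cofinite ideal $J\cap R'_T$, obtaining an ideal $J_1$. The ideal $J'$ generated by $J_1$ and $gh$ lies in $J$. It is cofinite because $gh$ is monic in $x$, and $N_T/J'N_T\cong N'_T/J_1N'_T$ is free.
\end{proof}

Let $A$ be as in Theorem~\ref{main}. By the Artin--Tate lemma its center is finitely generated. So there is a polynomial algebra $R$, mapping to the center, over which $A$ is finite. Let $T$ be a second copy of $R$. The algebra $R\ot T$ acts on each $A$-bimodule, $R$ on the left and $T$ on the right. The algebra $A^e$ is finite over it, and hence noetherian. Let $\cJ$ be the set of cofinite ideals of $R\ot T$. It is closed under products, and it contains the annihilator of each bimodule that is finitely generated on the right.

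For a right $A$-module $N$, make $\Hom_k(A,N)$ a bimodule by $(a\phi b)(x):=\phi(xa)b$. For each bimodule $M$ we have
\begin{equation}\label{adj}
\Hom_{A^e}\bigl(M,\Hom_k(A,N)\bigr)\cong\Hom_{A^{\mathrm{op}}}(M,N).
\end{equation}
Let $\cI_J(N)$ be the subbimodule of the elements killed by $J$, and let $\cI(N):=\bigcup_{J\in\cJ}\cI_J(N)$. Extending maps $T$-linearly, we obtain
\begin{equation}\label{IJ}
\cI_J(N)\cong\Hom_T\bigl((A\ot T)/J(A\ot T),N\bigr).
\end{equation}

\begin{lemma}\label{acyclic}
$\HH^n(A,\cI(N))=0$ for each right $A$-module $N$ and all $n\ge1$.
\end{lemma}

\begin{proof}
By~\eqref{IJ} and Lemma~\ref{free}, the functor $\cI$ is a directed union of exact functors. So it is exact.

We claim that $\cI(Y)$ is an injective bimodule if $Y$ is an injective right module. By~\eqref{adj}, $\Hom_k(A,Y)$ is injective. Let $L$ be a left ideal of $A^e$ and $\phi\colon L\to\cI(Y)$ a morphism. Since $L$ is finitely generated, $\phi(JL)=0$ for some $J\in\cJ$. By the Artin--Rees lemma, $L\cap J^sA^e\subseteq JL$ for some $s$. Hence $\phi$ extends to a morphism $A^e/J^sA^e\to\Hom_k(A,Y)$, whose image lies in $\cI(Y)$. The claim follows from Baer's criterion.

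So an injective resolution $Y^*$ of $N$ gives an injective resolution $\cI(Y^*)$ of $\cI(N)$. The bimodule $A$ is killed by an ideal of $\cJ$. Therefore~\eqref{adj} gives $\Hom_{A^e}(A,\cI(Y^*))\cong Y^*$, which is exact in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{lift} it suffices to check the hypothesis of Proposition~\ref{crit}, for $K=P$ and the full system. Let $M=M_W$ and $\xi\in\HH^n(A,M)$, with $n\ge2$. The formula $\iota(v)(x):=xv$ defines a bimodule map $\iota\colon M\to\Hom_k(A,M)$. Its image lies in $\cI(M)$, because $M$ is finitely generated on the right. By Lemma~\ref{acyclic}, $\xi$ vanishes in $\cI(M)$. Since $A^e$ is noetherian, $\HH^n(A,-)$ commutes with directed unions. Hence $\xi$ vanishes in $\cI_J(M)$ for some $J\in\cJ$ with $JM=0$. By Lemma~\ref{free} we can assume that $(A\ot T)/J(A\ot T)$ is free over $T$, say of rank $r$.

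By~\eqref{IJ}, $\cI_J(M)\cong M^r$ as a right $A$-module. Moreover, evaluation at $1$ is a right linear retraction of $\iota$. So the cokernel of the inclusion of bimodules
$$
M\longrightarrow\cI_J(M)\oplus A^{\dim W},\qquad v\longmapsto(\iota(v),0),
$$
is isomorphic to $M^r$ as a right module, and hence is free of finite rank. By items~(1) and~(3) of Lemma~\ref{dict}, this inclusion is induced by an inclusion of comodules $W\subseteq W'$. It kills $\xi$, as required.
\end{proof}

\begin{remark}
Theorem~\ref{main} applies to all finite dimensional algebras, to the coordinate ring of any affine scheme of finite type, and to crossed products of such rings with finite groups. In the finite dimensional case $P(A)$ is the finite dual of Tambara's bialgebra, and that case is close to the results of~\cite{Ta}.
\end{remark}

\section{Formulas based on Hopf algebras}

In general $P(A)$ has no antipode. Here we consider two cases in which a Hopf algebra of the form $\wh K$ already acts completely.

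\subsection{Crossed products}

Let $G$ be a finite group acting linearly on a vector space $V$ of dimension $m$, and let $f\colon G\times G\to k^\times$ be a normal cocycle. Put $S=S(V)$ and $A=S\#_fG=\bigoplus_gSw_g$. Thus $w_gs=g(s)w_g$ and $w_gw_h=f(g,h)w_{gh}$. We do not assume that the action is faithful or that $|G|$ is invertible in $k$.

\begin{theorem}\label{crossed}
There is a Hopf algebra $H$, with bijective antipode, that acts completely on $A=S(V)\#_fG$. Consequently, each formal deformation of $A$ is equivalent to $A_F$ for a UDF $F$ based on $H$, which is unique up to gauge equivalence. If $G$ is abelian of exponent $e$ and $k$ contains $e$ distinct $e$-th roots of unity, then $H$ can be chosen pointed, with finitely many group-like elements.
\end{theorem}

We first introduce the Hopf algebra $K$ that will contain the coradical of $H$. Let $\Gamma\subseteq\GL(V)$ be a subgroup containing the image of $G$. We say that $\Gamma$ is \emph{mixing} if, for each finite set $\Sigma\subseteq\Gamma$, there is a basis $x_1,\dots,x_m$ of $V$ such that the linear map $x_i\mapsto\gamma_i(x_i)$ belongs to $\Gamma$ for all $\gamma_1,\dots,\gamma_m\in\Sigma$. We need two examples:
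\begin{itemize}
\item[-] If $k$ is infinite, then $\GL(V)$ is mixing. We can assume that $1\in\Sigma$, and it suffices to choose each $x_i$ outside the finitely many proper subspaces $\gamma_i^{-1}\langle\gamma_1x_1,\dots,\gamma_{i-1}x_{i-1}\rangle$.
\item[-] In the abelian case of the theorem, fix a basis in which $G$ is diagonal. The diagonal matrices whose entries are $e$-th roots of unity form a finite mixing group.
\end{itemize}

Let $k^G$ be the algebra of functions on $G$, with its basis of idempotents $p_g$. Let $K$ be the algebra $k^G\ot k[\Gamma]$, endowed with
$$
\Delta(p_g\gamma):=\sum_{ab=g}p_a\gamma\ot p_b\,(a^{-1}\gamma a)\quad\text{and}\quad\epsilon(p_g\gamma):=\delta_{g,1}.
$$
This is the usual smash coproduct. It is a Hopf algebra with involutive antipode $p_g\gamma\mapsto p_{g^{-1}}(g^{-1}\gamma^{-1}g)$. The rule
$$
p_g\gamma\cdot sw_h:=\delta_{g,h}\,\gamma(s)w_h
$$
makes $A$ a $K$-module algebra, since $\gamma(s\,a(s'))w_a=\gamma(s)w_a\,(a^{-1}\gamma a)(s')$. Distinct automorphisms of the domain $S$ are linearly independent, so this action is faithful. Hence $K$ is a subbialgebra of $P(A)$.

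For $\gamma\in\Gamma$, let $S_\gamma$ be the $S$-bimodule that is free on the left on a generator $z$, with $zs=\gamma(s)z$.

\begin{lemma}\label{layers}
With the notation above:
\begin{enumerate}
\item If $W$ is a $\wh K$-comodule, then $M_W$ has a finite filtration by $S$-bimodules whose successive quotients have the form $S_\gamma$.
\item Each bimodule $A\ot_SS_\gamma\ot_SA$, and also the kernel of the multiplication $A\ot_SA\to A$, is isomorphic to $Q_U$ for a $K$-comodule $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We can assume that $W$ is a $K$-comodule. The action of $K$ on $S$ factors through the coalgebra map $K\to k[\Gamma]$ given by $p_g\gamma\mapsto\delta_{g,1}\gamma$. This map grades $W$ by $\Gamma$, and $s(w\ot b)=w\ot\gamma(s)b$ if $w$ has degree $\gamma$. So $M_W$ is a direct sum of bimodules $w\ot w_gS\cong S_{\gamma^{-1}g}$.

(2) The elements $u_g:=w_g^{-1}\ot z\ot w_g$ form a left basis of $A\ot_SS_\gamma\ot_SA$. Since $w_hw_{gh}^{-1}=f(g,h)w_g^{-1}$, we have
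$$
u_g\,sw_h=(g^{-1}\gamma g)(s)\,w_h\,u_{gh}.
$$
The elements $c_{g,gh}:=p_h\,(g^{-1}\gamma g)$ satisfy $\Delta(c_{a,b})=\sum_gc_{a,g}\ot c_{g,b}$ and $\epsilon(c_{a,b})=\delta_{a,b}$. They define a $K$-comodule $U$, and the displayed formula says that our bimodule is $Q_U$. For $\gamma=1$ the multiplication sends each $u_g$ to $1$. Its kernel has the basis $u_g-u_1$, with $g\ne1$, and corresponds to a quotient of $U$.
\end{proof}

\begin{lemma}\label{koszul}
Assume that $\Gamma$ is mixing, and let $M$ be an $S$-bimodule with a finite filtration whose successive quotients have the form $S_\gamma$. Then there is a surjection of $S$-bimodules $N\to S$, whose kernel has a filtration of the same kind, such that $\Ext^n_{S^e}(S,M)\to\Ext^n_{S^e}(N,M)$ is zero for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $S_{\gamma_1},\dots,S_{\gamma_r}$ be the successive quotients, and put $\gamma_0=1$. Choose a basis $x_1,\dots,x_m$ for $\Sigma=\{\gamma_0,\dots,\gamma_r\}$ as in the definition of a mixing group. Write $S^e=S[y_1,\dots,y_m]$, where $S$ is the left factor and $y_i=1\ot x_i$. Set
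$$
\chi_i:=\prod_{j=1}^r\bigl(y_i-\gamma_j(x_i)\bigr)\quad\text{and}\quad N:=S^e\big/\bigl((y_i-x_i)\chi_i:1\le i\le m\bigr).
$$
Since $y_i-\gamma_j(x_i)$ kills $S_{\gamma_j}$, each $\chi_i$ kills $M$.

The module $N$ is the tensor product over $S$ of the modules $S[y_i]/((y_i-x_i)\chi_i)$. Each of them is filtered with successive quotients $S[y_i]/(y_i-\gamma_j(x_i))$, for $0\le j\le r$, the top one having $j=0$. These quotients are free over $S$. So $N$ is filtered with successive quotients
$$
S^e\big/\bigl(y_i-\gamma_{j(i)}(x_i):1\le i\le m\bigr)\cong S_\gamma,
$$
where $\gamma\in\Gamma$ sends $x_i$ to $\gamma_{j(i)}(x_i)$. The top quotient is $S$.

The Koszul complexes of the regular sequences $\bigl((y_i-x_i)\chi_i\bigr)_i$ and $(y_i-x_i)_i$ resolve $N$ and $S$. The surjection $N\to S$ lifts to the map that multiplies the basis element indexed by $i_1<\dots<i_n$ by $\chi_{i_1}\cdots\chi_{i_n}$. For $n\ge1$ this map becomes zero after applying $\Hom_{S^e}(-,M)$.
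\end{proof}

\begin{proof}[Proof of Theorem~\ref{crossed}]
Assume first that $\Gamma$ is mixing, and put $H=\wh K$. By Lemma~\ref{sat}, $H$ is a Hopf algebra with bijective antipode. We check the hypothesis of Proposition~\ref{crit} for the full system.

Let $W$ be an $H$-comodule and $\xi\in\Ext^n_{A^e}(A,M_W)$, with $n\ge2$. By Lemma~\ref{layers}(1) we can apply Lemma~\ref{koszul} to $M_W$, obtaining $N\to S$. Consider the surjections
$$
Q:=A\ot_SN\ot_SA\longrightarrow A\ot_SA\longrightarrow A .
$$
Since $A^e$ is free over $S^e$, the map induced by the first arrow on $\Ext^n_{A^e}(-,M_W)$ is the zero map of Lemma~\ref{koszul}. So $\xi$ pulls back to zero in $\Ext^n_{A^e}(Q,M_W)$. By Lemmas~\ref{layers}(2) and~\ref{dict}(3), there is an $H$-comodule $U\supseteq k$ such that $Q\to A$ is identified with $Q_U\to Q_k$.

As $Q_U$ is free on the left, tensoring it over $A$ with the bar resolution of $A$ gives a projective resolution of $Q_U$. Together with Lemma~\ref{dict}(4), this yields isomorphisms
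$$
\Ext^n_{A^e}(Q_U,M_W)\cong\HH^n\bigl(A,\Hom_A(Q_U,M_W)\bigr)\cong\HH^n(A,M_{W\ot U}),
$$
natural in $U$. Hence the inclusion $W\subseteq W\ot U$ kills $\xi$, and the action is complete.

This proves the theorem when $k$ is infinite. It also proves it in the abelian case, where $K$ is the group algebra of the finite group $\Hom(G,k^\times)\times\Gamma$ and contains the coradical of $H$.

Finally, let $k$ be finite, with algebraic closure $\ov k$. Construct $\wh K$ for $\ov A=A\ot\ov k$ and $\Gamma=\GL(V\ot\ov k)$. By the universal property, the Galois group of $\ov k/k$ acts semilinearly on $P(\ov A)$, and it preserves $K$ and $\wh K$. Each element has an open stabilizer, because $A$ is finitely generated, and so each algebra map $\ov A\to M_n(\ov A)$ is defined over a finite extension of $k$. By Galois descent, the invariants of $\wh K$ form a Hopf algebra $H$ over $k$, with $H\ot\ov k=\wh K$, and $A$ is an $H$-module algebra. Cobar cohomology commutes with field extensions. So do the derivations and the Hochschild cohomology of $A$, since $A$ is finitely generated and $A^e$ is noetherian. Therefore the action of $H$ is complete.
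\end{proof}

\begin{remark}
The theorem applies to the symplectic reflection algebras of~\cite{EG} and to graded Hecke algebras, regarded as formal deformations of $S(V)\#G$. It also shows that, for finite $G$, the deformations obtained in~\cite{GGV} from braided actions can be obtained from ordinary actions of a larger Hopf algebra.
\end{remark}

\subsection{Star products}

Let $A$ be the algebra of real or complex smooth functions on a finite dimensional manifold, or the coordinate ring of a smooth affine variety in characteristic zero. Let $\cD_r$ be the space of differential operators of order at most $r$ on $A$. It is a bimodule by $(a\phi b)(x):=\phi(xa)b$. We use the following standard facts:
\begin{itemize}
\item[-] An operator whose commutators with all the elements of $A$ lie in $\cD_{r-1}$ belongs to $\cD_r$.
\item[-] $\cD_0=A$, and $\cD_r/\cD_{r-1}$ is a finitely generated projective module on which the two actions of $A$ agree.
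\item[-] Each differential operator that kills $1$ is a sum of compositions of derivations.
\end{itemize}
For $n\ge1$, let $\cE^n$ be the span of the maps $(a_1,\dots,a_n)\mapsto\phi_1(a_1)\cdots\phi_n(a_n)$, where the $\phi_i$ are differential operators. This is the space of polydifferential operators of bounded order. A \emph{differential star product} is a formal deformation with unit $1$ and with all $\mu_n\in\cE^2$.

\begin{theorem}\label{star}
There is a connected Hopf algebra $H$, acting on $A$ by differential operators, such that each differential star product on $A$ is equal to $\mu\circ F$ for some UDF $F$ based on $H$.
\end{theorem}

\begin{proof}
Let $H=\wh K$ with $K=k1$. By Lemma~\ref{sat} this is a connected Hopf algebra, and its comodules are those for which $\rho_W$ is unitriangular in some basis. For such a matrix $(\rho_{ij})$, the commutator of $\rho_{ij}$ with $a\in A$ is $\sum_{l>i}\rho_{il}(a)\rho_{lj}$. By induction on $j-i$ we get $\rho_{ij}\in\cD_{j-i}$. So $H$ acts by differential operators, and $\cE$ is a system of cochains. Each derivation is an entry of a unitriangular algebra map $A\to M_2(A)$, and hence lies in $\Phi(H)$. Therefore each $\gamma\in\cE^1$ with $\gamma(1)\in k$ lies in $\Phi(H)$. By Theorem~\ref{lift}(2), it is enough to check the hypothesis of Proposition~\ref{crit}.

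Let $M=M_W$, and let $c\in E^n(W)$ be a cocycle, with $n\ge2$. Since $\rho_W$ is unitriangular with differential entries, an induction along the filtration of $W$ allows us to write
$$
c(x,a_1,\dots,a_{n-1})=\sum_i\phi_i(x)\,c_i(a_1,\dots,a_{n-1}),
$$
where $\phi_i(x)$ acts on $M$ on the \emph{left}, $c_i\in E^{n-1}(W)$, and all the $\phi_i$ lie in some $\cD_r$. Consider the bimodule map
$$
j\colon\cD_r\ot_AM\to\Hom_k(A,M),\qquad j(\phi\ot v)(x):=\phi(x)v .
$$
It is injective, because both sides are exact in $M$, the map is injective for $M=A$, and $M$ is an iterated extension of copies of $A$. Put $\tilde c:=\sum_i\phi_i\ot c_i$. The equation $\partial c(x,a_1,\dots,a_n)=0$ says precisely that
$$
j\bigl(\partial\tilde c(a_1,\dots,a_n)\bigr)(x)=x\,c(a_1,\dots,a_n).
$$
Hence $\partial\tilde c=1\ot c$.

For $1\le l\le r$, choose a module $\Pi_l$ such that $(\cD_l/\cD_{l-1})\oplus\Pi_l$ is free of finite rank, and let $A$ act on it in the same way on both sides. The bimodule $\cD_r\oplus\Pi_1\oplus\dots\oplus\Pi_r$ is an iterated extension of copies of $A$, beginning with $\cD_0$. By Lemma~\ref{dict}(3) it is $M_U$ for an $H$-comodule $U\supseteq k$. Expanding the $\phi_i$ in a basis of $U$, we see that $\tilde c$ belongs to $E^{n-1}(W\ot U)$. So the inclusion $W\subseteq W\ot U$ kills the class of $c$.
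\end{proof}

\begin{remark}
By~\cite{K}, each Poisson manifold has a differential star product quantizing its bracket. So each Poisson bracket is quantized by a UDF based on a connected Hopf algebra. A cocommutative connected Hopf algebra in characteristic zero is an enveloping algebra. Thus, by~\cite{BEWW}, cocommutativity cannot be added to Theorem~\ref{star}, already for the sphere.
\end{remark}

\section{Necessity of the hypotheses}

We first show that the bialgebra in Theorem~\ref{main} cannot always be a Hopf algebra. Let $A=k\oplus V$, where $V$ is an ideal of square zero with basis $v_1,\dots,v_m$, and $m\ge2$. This algebra has nontrivial deformations, for instance $v_i*v_j=\delta_{ij}tv_i$, whose generic fiber is semisimple. By Theorem~\ref{main}, all of them come from UDF's based on a bialgebra.

\begin{proposition}
If a Hopf algebra $H$ makes $A=k\oplus V$ a module algebra, then $H\cdot V\subseteq V$. Consequently $\mu\circ F=\mu$ for each UDF $F$ based on $H$.
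\end{proposition}

\begin{proof}
Write $h\cdot v_i=\lambda_i(h)+\sum_j\theta_{ji}(h)v_j$, with $\lambda_i$ and $\theta_{ji}$ in the convolution algebra $H^*$. From $v_iv_l=0$ we get $\lambda_i\theta_{jl}+\theta_{ji}\lambda_l=0$ for all $i,j,l$. Let a bar denote composition with the antipode. This is an antihomomorphism of $H^*$, and so
\begin{equation}\label{rel}
\ov\lambda_i\,\ov\theta_{jl}=-\ov\theta_{ji}\,\ov\lambda_l\qquad\text{for all $i,j,l$.}
\end{equation}
The matrix $\Theta=(\theta_{ji})$ is that of the $H$-module $A/k$. So it is invertible over $H^*$, with inverse $\ov\Theta$. Since the bar is an antihomomorphism, the transpose $\ov\Theta{}^{\,T}$ is also invertible.

Restrict all these functionals to a finite dimensional subcoalgebra $C\subseteq H$, and put $B=C^*$. Let $Z_i$ be the matrix whose $i$-th row is $(\ov\lambda_1,\dots,\ov\lambda_m)$ and whose other rows are zero, and let $Y_i$ be its transpose. Then~\eqref{rel} can be written in the two forms
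$$
\ov\Theta{}^{\,T}\,\ov\lambda_l=-Y_l\,\ov\Theta{}^{\,T}\qquad\text{and}\qquad\ov\lambda_i\,\ov\Theta=-\ov\Theta\,Z_i .
$$
Let these matrices act on $B^m$. The image of $Y_l$ does not depend on $l$. So the first equality shows that $I:=\ov\lambda_lB$ does not depend on $l$. The second one then gives $m\dim I=\dim I$, whence $I=0$. As $C$ is arbitrary, $\ov\lambda_i=0$ for all $i$.

Taking constant terms in the antipode identity applied to $v_i$, we now get $\sum_j\lambda_j\ov\theta_{ji}=0$. Since $\ov\Theta$ is invertible, all the $\lambda_j$ vanish. For the last assertion, note that $\mu\circ F$ vanishes on $V\ot V$ and has unit $1$.
\end{proof}

We do not know whether a Hopf algebra always suffices when $A$ is Gorenstein.

Next we show that Theorem~\ref{main} fails for general finitely presented algebras, and that Theorem~\ref{crossed} fails for infinite groups, even when $V=0$. Let $G$ be Thompson's group $T$. It is infinite, simple and finitely presented~\cite{CFP}, and $\Ho_2(G,\mathbb Z)\cong\mathbb Z^2$ by~\cite{GS}. So there is a normalized cocycle $c\colon G\times G\to\mathbb Z$ whose class in $\Ho^2(G,k)$ is nonzero.

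\begin{proposition}
The deformation $g*g':=(1+t)^{c(g,g')}gg'$ of $A=k[G]$ is not equivalent to $A_F$ for any UDF $F$ based on any bialgebra.
\end{proposition}

\begin{proof}
Let $\varepsilon\colon A\to k$ be the augmentation. Finitely generated linear groups are residually finite by Malcev's theorem, so each finite dimensional representation of $G$ is trivial. Applying this to $\varepsilon\circ\rho_W$, we obtain $\varepsilon(h\cdot a)=\epsilon(h)\varepsilon(a)$ for every bialgebra $H$ making $A$ a module algebra. Hence $\varepsilon$ is still an algebra map $A_F\to k[[t]]$. If $*$ were equivalent to $A_F$, it would have a character of the form $g\mapsto1+\gamma(g)t+\cdots$. Comparing coefficients of $t$ would give $c(g,g')=\gamma(g)+\gamma(g')-\gamma(gg')$ in $k$, contrary to the choice of $c$.
\end{proof}

\end{document}
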